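# The Stability Boundary of a Strongly Dipolar Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the stability boundary of a harmonically trapped, strongly dipolar Bose-Einstein condensate (BEC) for every trap shape and every direction of the polarizing field. The result is a theorem of extended Gross–Pitaevskii (GP) theory, exact as $\epsilon_{dd}=a_{dd}/a_s\to1^+$. In mean field, the critical peak density depends on the trap only through the sum of its squared frequencies and is independent of the field angle. The critical atom number scales as $(\epsilon_{dd}-1)^{-5/2}$, with a prefactor proportional to $\cos^3\theta$ in a flat trap. Quantum fluctuations keep the condensate stable until $1-a_s/a_{dd}$ reaches a universal multiple of $(a_{dd}/l)^{2/3}$, where $l$ is an oscillator length.

---

Droplet arrays and supersolids form in magnetic quantum gases near the point where a smooth condensate loses its stability [1]. Dysprosium gave access to this regime at low field. Lu, Burdick, Youn, and Lev [2] condensed $^{164}$Dy in an oblate trap with the field at $\theta=0^\circ$, $45^\circ$, and $60^\circ$ to the trap axis, but obtained no BEC at $90^\circ$. They inferred that the dipolar length $a_{dd}$ exceeds the scattering length $a_s$, and left the boundary as a function of $\theta$ to simulation.

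We determine this boundary analytically near the onset of the strongly dipolar regime. Let $\omega_{1,2,3}$ be the trap frequencies, $M$ the atomic mass, $\Omega^2=\sum_i\omega_i^2$, and $l^2=\hbar/M\Omega$. In mean field, the parabolic condensate is metastable up to a peak density $\rho_c$ given by

$$8\pi(a_{dd}-a_s)\,l^2\rho_c\to K_0,\qquad 2.42<K_0\le\sqrt6, \tag{1}$$

at every angle. We prove both stability below the boundary and instability above it, with and without the Lee–Huang–Yang (LHY) correction. The work is theoretical and contains no new measurement or simulation.

Unlike earlier analytic thresholds, ours concerns a fully trapped gas and all of its modes. Santos, Shlyapnikov, and Lewenstein [3] found the roton instability of an infinite pancake with untilted dipoles. Their perturbative treatment gives $5/2$ in place of $K_0$, and the one-dimensional problem (6) below reduces, without LHY, to the zero-frequency form of their Eq. (7). Chomaz *et al.* [4] obtained an approximate extension to an infinite tube. Roton thresholds in finite traps and at general tilt have been studied numerically [5]. Bellazzini and Jeanjean [6] proved that metastable states exist in a sufficiently weak isotropic trap, or sufficiently near $\epsilon_{dd}=1$, without locating the boundary. To our knowledge, neither a sharp rigorous threshold nor its independence of geometry has been established before.

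We take the field along $z$ and write $\omega^2$ for the matrix of squared trap frequencies, whose axes are arbitrary. With $\rho=|\Psi|^2$, the extended GP energy [7] is

$$\int\frac{\hbar^2}{2M}|\nabla\Psi|^2+\frac M2(r\cdot\omega^2r)\rho+\frac{3g_{dd}}2\rho(P-\delta)\rho+\frac25\gamma\rho^{5/2}.$$

Here $P$ is the Fourier multiplier $k_z^2/|k|^2$, $g_{dd}=4\pi\hbar^2a_{dd}/M$, and $\delta=(1-a_s/a_{dd})/3$. The usual LHY coefficient is $\gamma=16\sqrt3\,g_{dd}(a_{dd}^3/\pi)^{1/2}\,\Gamma$, with $\Gamma=6\int_0^1(u^2-\delta)_+^{5/2}du\to1$ as $\delta\to0$.

The shape of the cloud is set by the unique positive matrix $S$ that solves

$$\omega^2/\Omega^2=\mathbb E\,[P(k)\,kk^T],\qquad k\ \text{a centered Gaussian of covariance } S. \tag{2}$$

Taking the trace gives $S_{zz}=1$. Put $n_0=(1-x\cdot Sx)_+$, and define $h$ and $\rho_0$ from the atom number $N$ by

$$N=\frac{l\,h^{-5/2}}{45\,a_{dd}\sqrt{\det S}},\qquad \rho_0=\frac1{24\pi a_{dd}l^2h}. \tag{3}$$

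Measuring lengths in $l/\sqrt h$ and densities in $\rho_0$ turns the energy into

$$E[\psi]=\int h^2|\nabla\psi|^2+Vn+\tfrac12nPn+hG(n),\qquad n=|\psi|^2,\quad\int n=\int n_0, \tag{4}$$

where $V=x\cdot\omega^2x/\Omega^2$, so that $\Delta V=2$, and

$$G(n)=-\frac\kappa2n^2+\frac{4\lambda}{15}n^{5/2},\qquad\kappa=\frac\delta h,\qquad\lambda=\frac{2\sqrt2\,\Gamma a_{dd}}{\pi l\,h^{3/2}}.$$

Mean-field theory is the case $\lambda=0$.

For $v\in C_c^\infty(-1,1)$ with $\int v^2=1$, define

$$A(v)=\Big(2\int v'^2\int\frac{v^2}{1-\xi^2}\Big)^{1/2},\qquad B(v)=\int\sqrt{1-\xi^2}\,v^2,$$

$$K(\lambda)=\inf_v\,[A(v)+\lambda B(v)],\qquad\kappa_c(\lambda)=\inf_{0<s\le1}s^{-2}K(\lambda s^3). \tag{5}$$

On each chord of the ellipsoid parallel to the field, $n_0=s^2-(z-z_c)^2$ with $0<s\le1$. Rescaling the chord and minimizing over $q$ shows that $\kappa_c$ is the infimum of

$$\int\Big[\frac{q^2v^2}{2n_0}+\frac{v'^2}{q^2}+\lambda\sqrt{n_0}\,v^2\Big]dz \tag{6}$$

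over all chords, all $q>0$, and all normalized $v$ supported in the chord.

**Theorem.** *Fix the trap shape and field direction. Let $h\to0$ with $\kappa$ and $\lambda\ge0$ tending to finite limits.*

*(i) If $\kappa<\kappa_c(\lambda)$ in the limit, then for small $h$ there is a positive stationary state with $\|n-n_0\|_\infty\le Ch^{1/32}|\log h|$. It minimizes $E$ among all states of the same norm whose density lies in an $h$-independent uniform neighborhood of $n_0$.*

*(ii) If $\kappa>\kappa_c(\lambda)$ in the limit, then every family of positive stationary states with $\|n-n_0\|_\infty\to0$ has, for small $h$, a direction of negative second variation at fixed norm.*

For a positive stationary state, such a direction exists exactly when a Bogoliubov frequency is imaginary. We give the proof before discussing the consequences.

Throughout, $x=(X,z)$, $\|\cdot\|$ is the $L^2$ norm, and $C$ and $\lesssim$ involve constants independent of $h$. The letter $t$ denotes positive constants that can be made arbitrarily small at the cost of enlarging $C$. Both may change from line to line. We treat $\kappa$ and $\lambda$ as fixed, since their $o(1)$ variations are absorbed by strict inequalities.

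We first construct the reference ellipsoid. Parabolic dipolar profiles are known [8], but we also need the potential outside the cloud, which we obtain by a plane-wave decomposition of the kind used in Refs. [9]. The function

$$\Phi(T)=\operatorname{tr}(\omega^2T)+\int P(k)e^{-k\cdot Tk/2}\,dk$$

is strictly convex, coercive, and lower semicontinuous on matrices $T\ge0$. Its minimizer has no null vector $\nu$, because the derivative along $\nu\nu^T$ would contain $-\frac12\int P(k)(k\cdot\nu)^2e^{-k\cdot Tk/2}dk=-\infty$. The critical-point equation is Eq. (2), up to a rescaling of $S=T^{-1}$. Hence $S$ exists and is unique.

Let $y=S^{1/2}x$ and $p(\nu)=P(S^{1/2}\nu)$, and let $\langle\cdot\rangle$ average over unit vectors $\nu$. For a radial function $\phi(|y|)$, polar coordinates in the Fourier integral give $P\phi=\langle p(\nu)\beta(\nu\cdot y)\rangle$, with $\beta$ even and independent of $p$. Setting $p=1$ identifies $\beta(r)=(r\phi)'$, which for $n_0$ is $(1-3r^2)\mathbf 1_{r<1}$. Equation (2) says that $V=3\langle p(\nu)(\nu\cdot y)^2\rangle$. Therefore

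$$U:=V+Pn_0-\langle p\rangle=\big\langle p(\nu)\,[3(\nu\cdot y)^2-1]\,\mathbf 1_{|\nu\cdot y|>1}\big\rangle .$$

The set $\{|\nu\cdot y|>1\}$ covers a fraction $d=(1-1/|y|)_+$ of the sphere. Also $p\gtrsim(e\cdot\nu)^2$ for the unit vector $e=S^{1/2}\hat z$, and $e\cdot\nu$ is uniformly distributed. Thus

$$U=0\ \text{on the ellipsoid},\qquad U\gtrsim d^3\ \text{everywhere}. \tag{7}$$

We next pass from chords to three dimensions. For $0<\tau<1$ let $b=(2n_0+\tau)/[4(n_0+\tau)^2]$, so that $1/8\le b\le1/[2(n_0+\tau)]$.

**Lemma.** *If $0<\kappa'<\kappa_c$, there is a $\tau$ such that, for small $h$ and all $f\in H^1(\mathbb R^3)$,*

$$h^2\!\int b|\nabla f|^2+(f,Pf)+h\!\int\big(\lambda\sqrt{n_0}+d^3/\tau\big)f^2\ge h\kappa'\|f\|^2. \tag{8}$$

*Proof.* Fix $\kappa''\in(\kappa',\kappa_c)$ and let $Z$ be the multiplier $\min(k_z^2,1/\tau)$. We claim that for some $\tau$, all $X$, all $q\ge0$, and all unit $v\in L^2(\mathbb R)$,

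$$\int\big(q^2b+\lambda\sqrt{n_0}+d^3/\tau\big)|v|^2dz+\frac{(v,Zv)}{q^2+\tau}\ge\kappa''. \tag{9}$$

Otherwise there are counterexamples $(X_j,q_j,v_j)$ with $\tau_j\to0$. The first term bounds $q_j$. The $d^3$ term bounds $X_j$ and makes $v_j$ tight in $z$, and the last term makes $v_j$ tight in $k_z$. A subsequence therefore converges, with $v_j\to v$ strongly in $L^2$. The limit vanishes off a chord and obeys $\|v'\|^2\le\kappa''q^2$, so $q>0$ and $v\in H_0^1$ of that chord. There $b\to1/(2n_0)$, and Fatou's lemma bounds (6) by $\kappa''<\kappa_c$, a contradiction.

Since $P$ increases with $k_z^2$, we have $P\ge hZ(\tau-h\Delta_X)^{-1}$ for $h\le\tau^2$. Take a smooth partition $\sum\chi_j(X)^2=1$ at scale $h^{1/4}$ and apply the IMS localization formula, after dropping $|\partial_zf|^2$. The gradient term incurs an error $O(h^{3/2})\|f\|^2$. So does the resolvent term, because the kernel of $(\tau-h\Delta_X)^{-1}$ has second moment $O(h)$ and $\sum_j|\chi_j(X)-\chi_j(X')|^2\lesssim h^{-1/2}|X-X'|^2$. On each cell the uniformly continuous coefficients can be frozen in $X$, at the cost of a factor $1-o(1)$ and a term $o(h)\|\chi_jf\|^2$. Fourier transforming in $X$ and using (9) with $q=\sqrt h\,|k_X|$ gives (8). ∎

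To prove (i), fix $\kappa'\in(\max(\kappa,0),\kappa_c)$, take $\tau$ from the Lemma, and then take $\eta\ll\tau$. We minimize between two barriers and show that neither is touched. Choose smooth, $h$-independent $\varphi_\pm\ge0$ with

$$n_0-\eta\le\varphi_-^2\le(n_0-\eta/2)_+,\qquad n_0+\eta/2\le\varphi_+^2\le n_0+\eta .$$

The density is bounded and $V$ is confining, so $E$ has a minimizer $\psi$ of the prescribed norm with $\varphi_-\le\psi\le\varphi_+$.

The function $(\psi-\varphi_-)(\varphi_+-\psi)$ is not identically zero, since otherwise $\psi$ would equal one barrier and have the wrong norm. It is a two-sided variation that changes the norm, so a Lagrange multiplier $\mu$ exists. Solutions of the Laplace double-obstacle problem with smooth obstacles and $L^p_{\rm loc}$ source lie in $W^{2,p}_{\rm loc}$ [10], which applies here for all finite $p$. The strong maximum principle gives $\psi>0$. Thus

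$$-h^2\frac{\Delta\psi}\psi+V+Pn+hG'(n)+\Lambda=\mu, \tag{10}$$

with $\Lambda\ge0$ on $\{\psi=\varphi_+\}$, $\Lambda\le0$ on $\{\psi=\varphi_-\}$, and $\Lambda=0$ elsewhere.

We compare $n$ with the smoothed profiles $n_\sigma=c_\sigma n_0\vartheta(n_0/\sigma)^2$. Here $\vartheta$ rises smoothly from 0 to 1 on $[1,2]$, and $c_\sigma=1+O(\sigma^2)$ restores the norm. These satisfy

$$|n_\sigma-n_0|\lesssim\sigma,\qquad|\nabla^kn_\sigma|\lesssim\sigma^{1-k}\ \ (k\ge1),\qquad\int\frac{|\nabla n_\sigma|^2}{n_\sigma}\lesssim|\log\sigma| .$$

The first estimate is global. Put $u=\nabla\log\psi$ and $f=n-n_h$. Multiplying (10) by $f$ and integrating gives

$$h^2\!\int\!\big[(n+n_h)|u|^2-u\cdot\nabla n_h\big]+\int Un+(P(n-n_0),f)+h\!\int G'(n)f+\int\Lambda f=0 .$$

We use $|u\cdot\nabla n_h|\le tn_h|u|^2+C|\nabla n_h|^2/n_h$ and $(P(n-n_0),f)\ge(1-t)(f,Pf)-Ch^2$.

To bound $h\int G'(n_h)f$, let $Y$ be the $z$-primitive of $G'(n_h)$, cut off at large $|z|$. It is bounded in $H^1$, and $G'(n_h)-\partial_zY$ is bounded and supported in $\{d\ge1/2\}$. Since $|\int f\partial_zY|\le\|\nabla Y\|(f,Pf)^{1/2}$, the term is at most $t(f,Pf)+Ch^2+Ch\int Un$ in modulus. Hence

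$$(1-t)\Big\{h^2\!\int(n+n_h)|u|^2+(f,Pf)+\int Un\Big\}+h\!\int[G'(n)-G'(n_h)]f+\int\Lambda f\le Ch^2|\log h| . \tag{11}$$

The barriers give three further bounds:

- $(n+n_h)|u|^2\ge(1-t)b|\nabla n|^2\ge(1-t)b|\nabla f|^2-C|\nabla n_h|^2$;
- $G''\ge\lambda\sqrt{n_0}-\kappa-\lambda\sqrt\eta$ between $n$ and $n_h$;
- $\Lambda f\ge\eta|\Lambda|/4$.

Now apply (8), absorbing $h\int d^3f^2/\tau\lesssim h\int Un$. Because $\kappa<\kappa'$ and $t,\eta$ are small, a positive fraction of every term survives:

$$h^2\!\int(n+n_h)|u|^2+\int d^3n+h\|n-n_h\|^2+\int|\Lambda|\lesssim h^2|\log h| . \tag{12}$$

This bound still allows a filament of width $\sqrt h$ and order-one density, which is the very object that collapses. We exclude it with a second estimate, made on a thin tube around an arbitrary point $x_0$. Set

$$\sigma=h^{15/32},\qquad R=\sigma^{-2}|\log h|,\qquad\mathcal E=h^2R=h^{17/16}|\log h| .$$

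Let $\chi$ be the square of a smooth cutoff with $\chi(x_0)=1$, supported in a tube of radius $\sigma$ and bounded length along $z$. Choose it so that $|\nabla^k\chi|\lesssim\sigma^{-k}$, $|\partial_z\chi|\lesssim1$, and $\partial_z\chi=0$ on $\{d\le1/2\}$. Put $w=\chi^2$, and now let $f=n-n_\sigma$ and $F=\chi f$.

Multiply (10) by $-\Delta(wf)$. Since $\Delta P=\partial_z^2$, the nonlocality disappears:

$$h^2\!\int\frac{\Delta\psi}\psi\Delta(wf)+\int\big[\partial_zn\,\partial_z(wf)-2wf\big]+h\!\int G''(n)\nabla n\cdot\nabla(wf)=\int\Lambda\,\Delta(wf). \tag{13}$$

On the contact sets, $n$ and its first two derivatives agree almost everywhere with those of $\varphi_\pm^2$. The right side is therefore $O(\sigma^{-2}\int|\Lambda|)=O(\mathcal E)$. We bound the three terms on the left in turn.

For the first term, let $H=\nabla^2\log n$, $I=\int wn|H|^2$, and $J=\int w|\nabla n|^4/n^3$. We use the identity $2n\nabla(\Delta\psi/\psi)=\operatorname{div}(nH)$, familiar from quantum drift-diffusion [11]. With (12) it gives

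$$\int\frac{\Delta\psi}\psi\Delta(wn)=\frac12\int nH:\big(wH+2\nabla w\otimes u+\nabla^2w\big)\ge\big(\tfrac12-t\big)I-CR .$$

The equality extends from smooth to positive $W^{2,p}_{\rm loc}$ functions by approximation. Since $|\nabla^k(wn_\sigma)|\lesssim\sigma^{-k}n_h$ for $k\le3$, we also have

$$\int\frac{\Delta\psi}\psi\Delta(wn_\sigma)=\int|u|^2\Delta(wn_\sigma)-u\cdot\nabla\Delta(wn_\sigma)=O(R).$$

It remains to compare $I$ with $\nabla^2F$. Let $C_0$ denote absolute constants. Integrating by parts in $J=-8\int n\operatorname{div}(w|u|^2u)$ gives $J\le C_0I+CR$. As $\nabla^2n-nH=\nabla n\otimes\nabla n/n$, it follows that $\|\chi\nabla^2f\|^2\le C_0I+CR$. Next, $|f|\le2\eta$ and $\int w|\nabla f|^4=-\int f\operatorname{div}(w|\nabla f|^2\nabla f)$ give

$$\int w|\nabla n|^4\le C_0\eta^2I+CR .$$

Splitting the domain at $n=\sqrt\eta$, we obtain

$$\|\chi(\nabla^2n-nH)\|^2\le\sqrt\eta\,J+\eta^{-1}\!\int w|\nabla n|^4\le C_0\sqrt\eta\,I+CR .$$

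Moreover $\|\nabla^2F-\chi\nabla^2n\|^2\lesssim R$, $bn\le1/2$, and $b\le1/(2\tau)$. For $\eta$ small compared with $\tau$, these yield $\int b|\nabla^2F|^2\le(\frac12+t)I+CR$. The first term of (13) is thus at least $(1-t)h^2\int b|\nabla^2F|^2-C\mathcal E$.

For the second term, write $n=f+(n_\sigma-n_0)+n_0$. The part $f$ contributes $\|\partial_zF\|^2-\|f\partial_z\chi\|^2$, and the last norm squared is $O(h^2|\log h|)$ by (12). On every chord $\int|\partial_z(n_\sigma-n_0)|^2dz\lesssim\sigma$, so the middle part costs at most $t\|\partial_zF\|^2+C\sigma^3$.

Inside the ellipsoid $-\partial_z^2n_0=2$, which cancels $-2wf$. What remains are endpoint values of $wf$ and its integral outside the ellipsoid. Both are $O(\int F_*\,dX)$, where $F_*(X)$ is the supremum of $|F(X,\cdot)|$ off the open chord. Moving outward along $z$ by a distance between $r$ and $2r$ from any such point reaches $d\gtrsim r^2$. Averaging over that interval and using (12),

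$$\int F_*\,dX\lesssim r^{-7}h^2|\log h|+\sigma\sqrt r\,\|\partial_zF\| .$$

With $r=h^{1/8}$, the second term of (13) is at least $(1-t)\|\partial_zF\|^2-C\mathcal E$.

For the third term, use

$$\nabla n\cdot\nabla(wf)=|\nabla F|^2-f^2|\nabla\chi|^2+\nabla n_\sigma\cdot(\chi\nabla F+F\nabla\chi).$$

By (12), $\int_{\operatorname{supp}\chi}f^2\lesssim h|\log h|+\sigma^4$. The term is therefore at least $h\int(\lambda\sqrt{n_0}-\kappa-t)|\nabla F|^2-C\mathcal E$, for small $\eta$.

We now apply (8) to each $\partial_jF$ and sum, using $\sum_j(\partial_jF,P\partial_jF)=\|\partial_zF\|^2$. The exterior term is controlled by one integration by parts and (12):

$$h\!\int d^3|\nabla F|^2\le th^2\big(\|\nabla^2F\|^2+\|\nabla F\|^2\big)+C\|d^2F\|^2,\qquad\|d^2F\|^2\lesssim\mathcal E .$$

Since $\kappa<\kappa'$, Eq. (13) becomes

$$h^2\|\nabla^2F\|^2+\|\partial_zF\|^2+h\|\nabla F\|^2\lesssim\mathcal E .$$

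Cauchy–Schwarz in Fourier space then gives

$$\|F\|_\infty^2\lesssim\mathcal E\int\frac{d^3k}{h^2|k|^4+k_z^2+h|k|^2}\lesssim\mathcal E\,\frac{|\log h|}h=h^{1/16}|\log h|^2 .$$

The constants do not depend on $x_0$, so $\|n-n_0\|_\infty\lesssim h^{1/32}|\log h|$. For small $h$ neither barrier is touched, and $\Lambda=0$. Every state with $\|n-n_0\|_\infty\le\eta/2$ has its modulus between the barriers, and taking the modulus does not raise $E$. This proves (i).

To prove (ii), note that (11) holds with $\Lambda=0$ for any bounded positive stationary state, whatever the value of $\kappa$. Uniform convergence and the fixed norm give $\|n-n_h\|\to0$, so (11) implies $\|\nabla n\|^2=o(1/h)$. The second variation along a mean-zero density change $f$ is

$$Q[f]=\frac{h^2}2\int\frac{|\nabla f-f\nabla n/n|^2}n+(f,Pf)+h\!\int G''(n)f^2 .$$

Choose a chord, $q$, and $v$ for which (6) is below $\kappa$. Let $\alpha(x)$ be $v(z)$ times a narrow bump in $X$ around that chord, and take

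$$f=\frac{\sqrt h}q\,\partial_{x_1}\big[\alpha\sin(qx_1/\sqrt h)\big].$$

Since $k_1^2P\le k_z^2$, we have $(f,Pf)\le hq^{-2}\|\partial_z\alpha\,\sin(qx_1/\sqrt h)\|^2$. The terms containing $\nabla n$ are $o(h)$. Therefore

$$\limsup_{h\to0}\frac{Q[f]}h\le\frac12\int\frac{q^2\alpha^2}{2n_0}+\frac{(\partial_z\alpha)^2}{q^2}+(\lambda\sqrt{n_0}-\kappa)\alpha^2<0 ,$$

which completes the proof of the Theorem. ∎

Two numbers characterize the boundary:

$$K_0=K(0)=\inf A,\qquad C_*=\inf_{\lambda>0}\lambda^{-2/3}K(\lambda)=3\inf\,(AB^2/4)^{1/3}.$$

Both can be bracketed by hand. The trial function $v\propto(1-\xi^2)^{5/4}$ gives $A=\sqrt6$, while $v\propto1-\xi^2$ gives $A=5/2$ and $B=75\pi/256$.

For lower bounds, write $\int v^2/(1-\xi^2)=1+a$. Jensen's inequality gives $\int\xi^2v^2\le a/(1+a)$ and $B\ge(1+a)^{-1/2}$. With $\phi=(1-\xi^2)e^{-\beta\xi^2/2}$ and any real $\beta$,

$$\int v'^2\ge-\int\frac{\phi''}\phi v^2=\int\Big[\frac{2-4\beta}{1-\xi^2}+5\beta-\beta^2\xi^2\Big]v^2 .$$

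Optimizing over $\beta$ yields $A^2\ge(1+a)^2(1+16a^2)/(2a)$. This convex function of $a$ exceeds $5.87$, and it also gives $AB^2\ge2$. Hence

$$2.42<K_0\le\sqrt6,\qquad2.38<C_*<2.43 .$$

At $\lambda=0$ the threshold is $\kappa=K_0$, which by Eq. (3) is Eq. (1). The critical atom number is

$$N_c\simeq\frac{l}{45\,a_{dd}\sqrt{\det S}}\left(\frac{3K_0}{1-a_s/a_{dd}}\right)^{5/2}. \tag{14}$$

Quantum fluctuations change this picture. Equation (5) gives $\kappa_c(\lambda)=\lambda^{2/3}\inf_{\lambda'\le\lambda}\lambda'^{-2/3}K(\lambda')\ge C_*\lambda^{2/3}$. The bounds above imply $K(\lambda)\gtrsim\lambda^{3/4}$, so $C_*$ is attained at some finite $\lambda_*$, and equality holds for every $\lambda\ge\lambda_*$. The atom number cancels from the condition $\kappa=C_*\lambda^{2/3}$, leaving

$$1-\frac{a_s}{a_{dd}}\simeq c_*\Big(\frac{\Gamma a_{dd}}l\Big)^{2/3},\qquad6.6<c_*=\frac{6C_*}{\pi^{2/3}}<6.8 . \tag{15}$$

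If $1-a_s/a_{dd}$ is below this value, the condensate is stable for every $\lambda$, trap shape, and angle. For $\lambda>\lambda_*$, Eq. (15) is the boundary itself, and the soft chords form a ring with $s=(\lambda_*/\lambda)^{1/3}$.

A maximum of the critical $a_s$ as a function of density is known from simulations. For $^{164}$Dy ($a_{dd}=130.8a_0$) in a 150 Hz tube, Ref. [12] finds $92.32a_0$ near that maximum. Equation (15) gives about $93a_0$ when $\Gamma(\delta)$ is retained, and $82$–$83a_0$ with $\Gamma=1$. This comparison is only indicative: the difference between the two values is beyond the order we control, and an infinite tube lies outside the Theorem.

The field angle enters $N_c$ only through $\det S$. Consider a pancake with axial frequency $\omega_a\gg\omega_\rho$ and fixed $\theta<90^\circ$. In $\Phi$, substitute $k=\omega k'$ and $T=\omega^{-1}T'\omega^{-1}$. The constant that appears in front of the integral only rescales the minimizer, and $P(\omega k')\to\cos^2\theta$ almost everywhere. By convexity the minimizer tends to a multiple of the identity, so $\det S\sim\det\omega^2/[(\omega^2)_{zz}]^3$. Thus

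$$(\det S)^{-1/2}\sim(\omega_a/\omega_\rho)^2\cos^3\theta ,$$

with $\delta\to0$ taken first. Tilting the field lowers $N_c$ by shrinking the cloud, while the critical density stays fixed.

The nearly cylindrical trap of Ref. [2] has $\omega_a/\omega_\rho=3.8$, so $\Omega^2=16.44\,\omega_\rho^2$. At $\theta=0^\circ$, $S=\operatorname{diag}(S_1,S_1,1)$, and Eq. (2) with Cauchy–Schwarz gives

$$\frac2{16.44}=\mathbb E\frac{k_z^2k_X^2}{|k|^2}\ge\frac{2S_1}{3+4S_1},$$

so $\sqrt{\det S}<0.25$. At $90^\circ$, $S=\operatorname{diag}(S_1,S_2,1)$, and

$$\frac1{16.44}=\mathbb E\frac{k_z^4}{|k|^2}\ge\frac3{5+S_1+S_2}.$$

Each $S_j\ge1$ here, since $\mathbb E[k_z^2(k_j^2-k_z^2)/|k|^2]$ is nonnegative by Eq. (2), increases with $S_j$, and is negative at $S_j=1$. Hence $\sqrt{\det S}>6.5$. Rotating the field into the plane of this trap therefore lowers the limiting mean-field $N_c$ by a factor greater than 25. This agrees with the trend observed in Ref. [2], though it is not a quantitative account of that finite, warm gas.

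Future work should determine the corrections at finite $\delta$ and the behavior at $\kappa=\kappa_c$. The Theorem concerns local stability of the unmodulated condensate and does not decide when a droplet or supersolid state has lower energy. A direct experimental test is available: near $\epsilon_{dd}=1$, the critical peak density should remain fixed as the field is rotated or the trap is deformed at constant $\sum_i\omega_i^2$.

---

[1] H. Kadau *et al.*, Nature **530**, 194 (2016); L. Tanzi *et al.*, Phys. Rev. Lett. **122**, 130405 (2019); F. Böttcher *et al.*, Phys. Rev. X **9**, 011051 (2019); L. Chomaz *et al.*, Phys. Rev. X **9**, 021012 (2019).

[2] M. Lu, N. Q. Burdick, S. H. Youn, and B. L. Lev, arXiv:1108.5993.

[3] L. Santos, G. V. Shlyapnikov, and M. Lewenstein, arXiv:cond-mat/0301474.

[4] L. Chomaz *et al.*, Nat. Phys. **14**, 442 (2018).

[5] S. Ronen, D. C. E. Bortolotti, and J. L. Bohn, arXiv:cond-mat/0607704; A. D. Martin and P. B. Blakie, arXiv:1209.3839; C. Mishra and R. Nath, arXiv:1608.06616; J. Kusch, L. Chomaz, and W. Kirkby, arXiv:2610.28621.

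[6] J. Bellazzini and L. Jeanjean, arXiv:1410.4767.

[7] A. R. P. Lima and A. Pelster, Phys. Rev. A **84**, 041604 (2011); F. Wächtler and L. Santos, Phys. Rev. A **93**, 061603(R) (2016).

[8] D. H. J. O'Dell, S. Giovanazzi, and C. Eberlein, Phys. Rev. Lett. **92**, 250401 (2004); I. Sapina, T. Dahm, and N. Schopohl, arXiv:1006.4734.

[9] J. A. Carrillo and R. Shu, arXiv:2206.14054; J. Mateu, M. G. Mora, L. Rondi, L. Scardia, and J. Verdera, arXiv:2210.06797.

[10] G. M. Troianiello, *Elliptic Differential Equations and Obstacle Problems* (Plenum, 1987).

[11] A. Jüngel and D. Matthes, SIAM J. Math. Anal. **39**, 1996 (2008); U. Gianazza, G. Savaré, and G. Toscani, Arch. Ration. Mech. Anal. **194**, 133 (2009).

[12] P. B. Blakie, L. Chomaz, D. Baillie, and F. Ferlaino, arXiv:2306.04794; see also J. C. Smith, D. Baillie, and P. B. Blakie, Phys. Rev. A **107**, 033301 (2023).
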